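\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\tphi}{\widetilde\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\Res}{Res}

\title{Local Integrals of Motion of Supersymmetric and Bosonic Symmetric Space Cosets}
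\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g=\kk\oplus\p$ be the decomposition of a simple Lie algebra under an involution. We show that the Kazama--Suzuki coset of $(\g,\kk)$, perturbed by the currents of $\p$, has infinitely many commuting supersymmetric local integrals of motion at every noncritical level. The bosonic coset has such a family at irrational level if $\kk$ is semisimple and its Killing form is proportional to that of $\g$. The proof uses the spectral sequence of a BRST complex whose second differential plays the role of a screening operator.
\end{abstract}

\maketitle

\section{Introduction}
Classical sigma models on symmetric spaces have infinitely many commuting local charges \cite{EM00}, but quantization can destroy them. The analysis of the first nonlocal charge in \cite{AFG82,AF86} led to the following expectation: the bosonic model stays integrable only for special isotropy groups, such as simple ones, while supersymmetry removes the anomaly. For local charges, the main tool has been to count the possible anomalous terms \cite{GW80}. This produces individual charges of low spin \cite{EKMY05}, but not an infinite family.

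The question has a precise form in the language of vertex algebras. For a symmetric pair $\g=\kk\oplus\p$, the currents of $\p$ give a field $\Psi$ in a module over the coset of $\widehat\g$ by $\widehat\kk$. Perturbing the coset by $\Psi\overline\Psi$ gives a deformation of the sigma model \cite{Fen01}. By the criterion of \cite{Zam89}, a field $O$ of the coset yields a conserved charge when $O_{(0)}\Psi$ is a total derivative. We then call $O$ a local integral of motion. The conformal vector is always one, and the problem is whether there are infinitely many that commute.

For affine Toda theories, the corresponding problem was solved by Feigin and Frenkel \cite{FF96}. Particular cosets have been studied through Toda-like descriptions, for instance parafermions \cite{Fat91}, Hermitian Kazama--Suzuki models of level one \cite{FLMW91} and spheres \cite{LS18}. In the related setting of affine Gaudin models \cite{FF07,LVY1}, cubic and quartic charges were found by direct computation \cite{LVY2,FY22}. We know of no earlier construction of an infinite family for a general symmetric pair.

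The goal of this paper is to give one. Let $h$ be the dual Coxeter number of $\g$. The charges of spin $j$ are labelled by a space $\cP_j$ of invariant polynomials of degree $j+1$, whose dimension is the multiplicity of $j$ as an affine exponent (Proposition \ref{prop:periods}). The symbol of a field is its derivative-free part in the currents of $\p$.

\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:susy}]\label{thm:introS}
Let $\g$ be simple, let $\kk$ be the fixed subalgebra of a nontrivial involution, and let $k\neq-h$. For each odd $j$ and $P\in\cP_j$, the Kazama--Suzuki coset of level $k$ has a local integral of motion $O_P$ of spin $j$ whose symbol is a multiple of $P|_\p$. These integrals commute with each other and with the supersymmetry, and infinitely many of them have nonzero symbol. If $k\notin\QQ$, even $j$ can be included.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:introB}
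Suppose that $\kk$ is semisimple and that its Killing form is proportional to the restriction of the Killing form of $\g$. For $k\notin\QQ$, the coset of $V^k(\g)$ by $\widehat\kk$ has infinitely many commuting local integrals of motion with linearly independent symbols.
\end{theorem}

Theorem \ref{thm:introB} applies whenever $\kk$ is simple. It also applies to $(\mathfrak{so}_{2n},\mathfrak{so}_n\oplus\mathfrak{so}_n)$ for $n\geq3$ and to $(\mathfrak{sp}_{4n},\mathfrak{sp}_{2n}\oplus\mathfrak{sp}_{2n})$. Both theorems follow from a single anomaly cancellation condition, formula \eqref{eq:level}.

Our method resembles that of Song's free field realization of supersymmetric W-algebras \cite{Song24}, which builds on \cite{Gen17}. There a BRST complex is filtered so that the first differential leaves essentially the Cartan fields, the next one acts by screening operators, and a classical computation controls the quantum answer. We construct a BRST complex for the Lax matrix of the coset and filter it by degree. The new point is that the spectral parameter serves as a second coordinate. In two dimensions the screening differential is so close to being transitive that all higher obstructions vanish. The Lax matrix is the cyclotomic one \cite{VY16}, and twisted integration over the spectral parameter is taken from \cite{LVY1,LVY2}. Descent and contractible pairs are standard in local BRST cohomology \cite{BBH00}.

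Our results concern universal vertex algebras and the criterion of \cite{Zam89}; we do not construct the massive field theories. We also do not prove that our integrals are the only ones, or that none exist when \eqref{eq:level} fails.

The paper is organized as follows. Section \ref{sec:cosets} introduces the cosets and the spaces $\cP_j$. Section \ref{sec:brst} defines the BRST complex and computes its first two differentials. In Section \ref{sec:densities} we construct closed densities and show that they commute. Section \ref{sec:application} applies this to the cosets. The longer computations are in the appendix.

\section{Cosets of symmetric pairs}\label{sec:cosets}
\subsection{Notations}
Let $\g$ be a simple Lie algebra of rank $r$ with adjoint group $\mathbf G$. Normalize the invariant form $(\cdot|\cdot)$ so that long roots have square length $2$, and use it to identify spaces with their duals. Let $\sigma\neq\mathrm{id}$ be an involution with eigenspaces $\kk$ and $\p$, and write $X=X_\kk+X_\p$. Fix an orthonormal basis $\{x_a\}$ of eigenvectors of $\sigma$. A subscript $a$ on a field stands for $x_a$.

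The operator $C=\sum_{x_a\in\kk}(\ad x_a)^2$ acts on $\p$ as $h$, and $(CX|Y)$ is the Killing form of $\kk$ for $X,Y\in\kk$. Applying the Casimir operators of $\g$ and $\kk$ to $[U,Y]$ gives
\begin{equation}\label{eq:casimir}
\sum_a[[U,x_a],[x_a,Y]]=h[U,Y],\qquad 2\sum_{x_a\in\kk}[[U,x_a],[x_a,Y]]=[CU,Y]+[U,CY]-C[U,Y].
\end{equation}

Let $u^1,\dots,u^r$ be basic invariants of degrees $2=d_1\le\dots\le d_r$. Let $e,f$ belong to a principal $\mathfrak{sl}_2$-triple and put $S=f+\g^e$. We use the following theorems of Kostant \cite{Kos63}.
\begin{enumerate}
\item[(K1)] The map $u:S\to\CC^r$ is an isomorphism, and $\g=[\g,f]\oplus\g^e$.
\item[(K2)] For $\Gamma\in S$, the gradients $\nabla u^i(\Gamma)$ form a basis of the centralizer of $\Gamma$, which is abelian.
\item[(K3)] For a finite-dimensional $\mathbf G$-module $Y$, the equivariant polynomial maps $\g\to Y$ form a free $\CC[u]$-module. It has a homogeneous basis whose values at $f$ form a basis of $Y^{\g^f}$.
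\end{enumerate}

\subsection{Local integrals of motion}
Fix $k_0\in\QQ_{>0}$ and $k\in\CC$ with $k\ne-h$ and $k_1:=k+k_0\neq0$. Put $V=V^k(\g)\otimes V^{\kappa_0}(\kk)$, where
\begin{equation}\label{eq:level}
\kappa_0(X,Y)=k_0(X|Y)-\tfrac12(CX|Y).
\end{equation}
Denote the currents of the two factors by $J$ and $I$. The coset $\cK$ is the commutant of the currents $(J+I)_X$, $X\in\kk$. Its conformal vector is
\[
L=\frac{\sum_a:\!J_aJ_a\!:}{2(k+h)}+\frac{\sum_{x_a\in\kk}:\!I_aI_a\!:}{2k_0}-\frac{\sum_{x_a\in\kk}:\!(J+I)_a(J+I)_a\!:}{2k_1}.
\]
Let $\cK_\p$ be the $\cK$-module of $\kk$-linear maps $\Xi:\p\to V$ whose values are killed by all $(J+I)_{X(n)}$ with $n>0$. The perturbing field $\Psi\in\cK_\p$ is $\Psi_Y=J_Y$.

\begin{definition}
An element $O\in\cK$ of weight $j+1$ is a \emph{local integral of motion of spin $j$} if $O_{(0)}\Psi\in L_{(0)}\cK_\p$. Two elements $O,O'$ \emph{commute} if $O_{(0)}O'\in\partial\cK$. The \emph{symbol} of $O$ is its image in $\CC[\p]$ after setting to zero all derivatives and all generators other than $J_Y$, $Y\in\p$.
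\end{definition}

An element with nonzero symbol is not a total derivative. We also note that
\begin{equation}\label{eq:saturated}
\partial v\in\cK\ \Longrightarrow\ v\in\cK.
\end{equation}
This follows by descending induction on $n$ from $A_{(n+1)}\partial v=\partial A_{(n+1)}v+(n+1)A_{(n)}v$.

The same definitions apply when $V^{\kappa_0}(\kk)$ is mapped to another vertex algebra. Integrals of motion, commutativity and symbols pass to the image in the two cases below.

\begin{example}[Bosonic cosets]\label{ex:B}
Under the hypothesis of Theorem \ref{thm:introB}, $C|_\kk=2k_0$ for some $k_0\in\QQ_{>0}$. Then $\kappa_0=0$, and we may set $I=0$.
\end{example}

\begin{example}[Kazama--Suzuki cosets \cite{KS89}]\label{ex:S}
Let $\mathcal F(\p)$ be generated by odd fields with $[\psi_X{}_\lambda\psi_Y]=(X|Y)$ for $X,Y\in\p$. The currents $I_X=\frac12\sum_{x_a\in\p}:\!\psi_{[X,x_a]}\psi_a\!:$ have level \eqref{eq:level} with $k_0=h$, for every symmetric pair. Their Sugawara vector is the conformal vector of $\mathcal F(\p)$ \cite{GNO85}. The commutant of $J+I$ in $V^k(\g)\otimes\mathcal F(\p)$ is the Kazama--Suzuki coset. It is a supersymmetric vertex algebra, with superconformal vector $(k+h)^{-1/2}G$, where $G=\sum_{x_a\in\p}\psi_aJ_a$. Here $\Psi=G_{(0)}\psi$.
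\end{example}

\subsection{Twisted periods}
Let $\h$ be a Cartan subalgebra with Weyl group $W$. At a regular point $b\in\h$, define
\[
v*v'=\sum_{\alpha>0}\frac{\alpha(v)\alpha(v')}{\alpha(b)}\,\alpha,\qquad\text{so that } b*v=hv.
\]
For $j\geq1$, let $\cP_j$ be the space of $P\in\CC[\h]^W=\CC[\g]^{\mathbf G}$ of degree $j+1$ such that
\begin{equation}\label{eq:period}
\partial_v\nabla P=\frac jh\,v*\nabla P\qquad(v\in\h).
\end{equation}
In the simply laced case these are polynomial twisted periods in the sense of Dubrovin \cite{Dub04}, and they were classified in \cite{FS12}. They also occur in another problem on affine vertex algebras \cite{AY26}. We need all types, together with a nonvanishing statement.

\begin{proposition}\label{prop:periods}
We have $\dim\cP_j=\#\{i\mid d_i-1\equiv j\bmod d_r\}$. If $j\equiv1\bmod 6hd_r$, then $\cP_j$ is spanned by a polynomial whose restriction to $\p$ is nonzero.
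\end{proposition}
\begin{proof} See Appendix \ref{app:periods}. \end{proof}

We will use the symmetric matrices
\[
\mathsf g^{il}=(\nabla u^i|\nabla u^l),\qquad N^{il}=\sum_{\alpha>0}\alpha(\nabla u^i)\,\alpha(\nabla u^l)\,\frac{d\alpha}{\alpha}.
\]
Each $N^{il}$ is a $W$-invariant polynomial $1$-form on $\h$, and hence a polynomial $1$-form in $u$ \cite{Sol63}. Write $N(v)$ for the value of $N$ on a tangent vector $v$ of $\h/W$. For the Euler field $\mathsf e$ we have $N(\mathsf e)=h\,\mathsf g$.

\begin{lemma}\label{lem:wall}
No nonconstant polynomial in $u$ divides $\det N(v)\in\CC[u][v]$.
\end{lemma}
\begin{proof}
Such a polynomial would divide $\det\mathsf g$, which is the discriminant up to a scalar. So it suffices to work at a generic point of a wall $\alpha=0$. Use $y=\alpha(b)^2$ and linear coordinates on the wall. At $y=0$, the form $N(\mathsf e)$ has kernel $\CC\,dy$. Only the root $\alpha$ contributes to $N(\partial_y)(dy,dy)$ there, and its contribution is $2(\alpha|\alpha)^2$. Hence $\det N(\mathsf e+s\partial_y)$ has a nonzero linear term in $s$.
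\end{proof}

\section{The BRST complex of the Lax matrix}\label{sec:brst}
\subsection{Definition of the complex}
We work with $n=1$ or $2$ spectral parameters $z_1=z$, $z_2=w$. Put $\KK_1=\CC[z^{\pm1}][\varphi(z),\varphi'(z),\dots]$, where the derivatives of $\varphi$ are independent variables. Let $\KK_2$ be the tensor product of the copies of $\KK_1$ for $z$ and $w$, with $z^2-w^2$ inverted. Near $t=z_p$, the symbol $\varphi(t)$ denotes the Taylor series, and we extend it to $t=-z_p$ as an odd function.

Consider $\g\otimes\KK_n$-valued rational functions of $t$ which vanish at infinity and have poles only at the $\pm z_p$. Those with $\sigma E(-t)=E(t)$ form a Lie algebra $\mathfrak L$. Those with $\sigma F(-t)=-F(t)$ form an $\mathfrak L$-module $\mathfrak M$. They are freely spanned by the $z_p$-derivatives of
\[
E_X(z_p)=\frac X{t-z_p}-\frac{\sigma X}{t+z_p},\qquad F_X(z_p)=\frac X{t-z_p}+\frac{\sigma X}{t+z_p},
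\]
respectively, with $X$ in a basis of $\g$. The Lie algebra $\mathfrak L$ has the invariant form
\[
\ell(E_1,E_2)=\sum_p\Res_{t=z_p}\varphi(t)(E_1|E_2)\,dt-\tfrac12(CE_1(0)|E_2(0)).
\]
Let $\cC_n$ be the universal vertex superalgebra over $\KK_n$ generated by even elements $\Gamma(E)$ and odd elements $c(F)$, linear in $E\in\mathfrak L$ and $F\in\mathfrak M$, with
\[
[\Gamma(E_1)_\lambda\Gamma(E_2)]=\Gamma([E_1,E_2])+\lambda\,\ell(E_1,E_2),\qquad[\Gamma(E)_\lambda c(F)]=c([E,F]),\qquad[c_\lambda c]=0.
\]
Each $\partial_{z_p}$ acts on $\cC_n$ as a derivation. Write $\Gamma_X=\Gamma(E_X(z))$ and $c_X=c(F_X(z))$, and denote $\partial_z$ on fields by a prime. By partial fractions, the zeroth products at one point are
\begin{equation}\label{eq:zeroth}
\Gamma_{U(0)}\Gamma_Y=\Gamma'_{[U,Y]}-z^{-1}\Gamma_{[\sigma U,Y]_\kk},\qquad\Gamma_{U(0)}c_Y=c'_{[U,Y]}-z^{-1}c_{[\sigma U,Y]_\p}.
\end{equation}

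\begin{proposition}\label{prop:delta}
There is an odd $\KK_n$-linear derivation $\delta$ of $\cC_n$, commuting with the $\partial_{z_p}$, such that
\begin{equation}\label{eq:delta}
\delta\Gamma_X=\sum_a:\!c_a\Gamma_{[x_a,X]}\!:+\,\varphi\,\partial c_X-h\,\partial c_X'+z^{-1}\partial c_{CX},\qquad\delta c_X=\frac12\sum_ac_ac_{[x_a,X]},
\end{equation}
and likewise at $w$. It satisfies $\delta^2=0$.
\end{proposition}
\begin{proof} See Appendix \ref{app:delta}. \end{proof}

Put $\tphi=\varphi+h/z$. Attach a spin $j_p\geq1$ to each $z_p$, and set
\[
D_{z_p}=\partial_{z_p}+\frac{j_p}h\,\tphi(z_p).
\]
For $n=1$ we write $j$ and $D$. The notation $A\equiv B$ means that $A-B$ lies in the sum of the images of $\partial$ and the $D_{z_p}$.

\subsection{Degree filtration}
Symmetrization identifies $\cC_n$ with the free supercommutative $\KK_n$-algebra on $\Gamma_a(z_p)$, $c_a(z_p)$ and their derivatives. This identification commutes with $\partial$ and $\partial_{z_p}$. We regard $\Gamma$ and $c$ as $\g$-valued fields. The \emph{degree} counts the factors $\Gamma$, the \emph{ghost number} counts the factors $c$, and the \emph{weight} is the degree plus the number of derivatives $\partial$.

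The differential preserves the weight. Hence
\[
\delta=\delta_0+\delta_1+\delta_2+\cdots,
\]
where $\delta_m$ lowers the degree by $m$ and adds $m$ derivatives $\partial$. The term $\delta_0$ is the Chevalley--Eilenberg differential of classical gauge transformations in two variables.

In Wick's theorem, each commutator lowers the degree and involves at most one further generator. So $\delta_m$ is a differential operator of order at most $m+1$ on the supercommutative algebra. Similarly, $:\!AB\!:\,=AB+\beta(A,B)+\cdots$, where $\beta$ is bidifferential and lowers the degree by one. As in \cite{AKM15}, these operators extend to formal completions, together with the identities between them.

We use two standard facts about free differential algebras. First, on a component of positive degree in the fields at $z_p$, the pair $\partial,D_{z_p}$ is a regular sequence in either order. Indeed, such a component is a direct summand of a polynomial module on which the two operators are monic in different variables.

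Second, for $n=1$ the variational derivative
\[
\frac{\delta A}{\delta y}=\sum_{m,l}(-\partial)^m(-D)^l\frac{\partial A}{\partial y_{ml}},\qquad y_{ml}=\partial^m\partial_z^ly,
\]
vanishes if $A\equiv0$. A homogeneous $A$ of nonzero degree is recovered from its variational derivatives, up to $\equiv$, by Euler's identity. For $n=2$ the same holds, with the variational derivative at $z$ taken modulo the image of $D_w$, and vice versa.

\subsection{The first page}
Let $\widehat\cC_n$ be obtained from $\cC_n$ by allowing complex formal power series in the undifferentiated variables $\Gamma(z_p)-f$. At each $z_p$, restrict to the configurations
\[
\Gamma\in S,\qquad c=\sum_l\gamma_l\nabla u^l(\Gamma).
\]
This defines a homomorphism $\pi:\widehat\cC_n\to\widehat\cA_n$. Here $\cA_n$ is the free differential algebra over $\KK_n$ on even fields $u^i(z_p)$ and odd fields $\gamma_l(z_p)$, and $\widehat\cA_n$ allows power series in the $u^i(z_p)$.

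\begin{lemma}\label{lem:retract}
There are an algebra homomorphism $i:\widehat\cA_n\to\widehat\cC_n$ with $i(u^l)=u^l(\Gamma)$ and an operator $H$, both $\KK_n$-linear and commuting with $\partial$ and $\partial_{z_p}$, such that
\[
\pi i=1,\qquad\delta_0i=0,\qquad\pi\delta_0=0,\qquad1-i\pi=[\delta_0,H].
\]
\end{lemma}
\begin{proof}
We have $\pi\delta_0=0$ by (K2). Let $y^b$ be linear coordinates of the $[\g,f]$-component of $\Gamma-f$, and put $\eta^b=\delta_0y^b$. By (K1), $(u,y)$ are formal coordinates at $f$. By (K2), we can complete the $\eta^b$ to a basis of linear forms in $c$ by lifts of the $\gamma_l$. Then $u,y,\eta,\gamma$ and their derivatives are free generators, and $\ker\pi$ is the differential ideal generated by $y$ and $\eta$.

Let $\kappa$ be the derivation commuting with $\partial,\partial_{z_p}$ which sends $\eta$ to $y$ and kills $u,y,\gamma,\KK_n$. The derivation $\Lambda=[\delta_0,\kappa]$ kills $u$, fixes $y$ and $\eta$, and sends $\gamma$ into $\ker\pi$. So it is the Euler operator in $(y,\eta)$ plus an operator raising the order in these variables. It is defined over $\CC$, and it preserves the ghost number and the numbers of derivatives. Each such graded piece is a finite module over the power series ring, hence complete.

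Thus $\Lambda$ is invertible on $\ker\pi$, and $\widehat\cC_n=\ker\Lambda\oplus\ker\pi$. Take $i=(\pi|_{\ker\Lambda})^{-1}$ and $H=\Lambda^{-1}\kappa$.
\end{proof}

Define $d_1=\pi\delta_1i$. It squares to zero because $\delta_1^2=-[\delta_0,\delta_2]$. It is a derivation because the failure of $\delta_1$ to be one is the $\delta_0$-coboundary of $\beta$. By the lemma,
\begin{equation}\label{eq:transfer}
\delta_0A\equiv0\quad\Longrightarrow\quad A\equiv i\pi A+\delta_0HA\quad\text{and}\quad\pi\delta_1A\equiv d_1\pi A.
\end{equation}

For $Y\in\g$, let $\iota_Y$ be the odd derivation of the supercommutative algebra which sends $c_X$ to $(X|Y)$ and kills the other generators, including the derivatives of $c$. Then $[\delta_0,\iota_Y]$ is the adjoint action of $Y$.

Let $\mathsf E$ be the degree operator. Let $\widetilde{\mathsf E}$ be the generator of $\Gamma\mapsto s\,\mathrm{Ad}(s^{\rho^\vee})\Gamma$, $c\mapsto\mathrm{Ad}(s^{\rho^\vee})c$, where $\rho^\vee$ is the semisimple element of the principal $\mathfrak{sl}_2$ normalized by $[\rho^\vee,f]=-f$. The operator $\widetilde{\mathsf E}$ fixes $f$, preserves $\ker\pi$, and induces the grading
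\[
\deg u^i=d_i,\qquad\deg\gamma_l=1-d_l
\]
on $\cA_n$. Since $\widetilde{\mathsf E}-\mathsf E$ is $\delta_0$-homotopic to zero, $d_1$ has degree $-1$. In particular it preserves $\cA_n$. For the same reason, if $A\in\cC_n$ has degree $m$ and $\delta_0A\equiv0$, then $\pi A$ is congruent to its component of degree $m$.

\subsection{The screening differential}
For an invariant polynomial $P$, the element $\delta_1P$ is a $\delta_0$-cocycle of ghost number one. Its restriction to commuting pairs $(\Gamma,c)$ is therefore invariant under gauge transformations. So $d_1P$ can be computed on $\h$-valued fields $\Gamma=b$ and $c=\gamma=\sum_l\gamma_l\nabla u^l(b)$, with $b$ regular.

\begin{proposition}\label{prop:d1}
For every invariant polynomial $P$,
\begin{equation}\label{eq:d1}
d_1P=\big(\nabla P\,\big|\,\tphi\,\partial\gamma+\partial\gamma*b'-\gamma'*\partial b\big).
\end{equation}
\end{proposition}
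\begin{proof} See Appendix \ref{app:d1}. \end{proof}

In the coordinates $u,\gamma_l$, this reads
\begin{equation}\label{eq:d1u}
d_1u^i=\sum_l\big(M^{il}\partial\gamma_l-\widetilde M^{il}\gamma_l'+Z^{il}\gamma_l\big),\qquad M=N(u'+\tphi\,\mathsf e/h),\quad\widetilde M=N(\partial u).
\end{equation}
The matrix $Z$ involves only first derivatives of $u$ and is linear in $\partial u$. If $R$ has ghost number zero and $p=\delta R/\delta u$, then
\begin{equation}\label{eq:noether}
\frac{\delta(d_1R)}{\delta\gamma}=-\partial(Mp)+D(\widetilde Mp)+Z^Tp=-M\partial p+\widetilde Mp'+Z_1p.
\end{equation}
The terms $N(\partial u')$ cancel, so $Z_1$ also involves only first derivatives and is linear in $\partial u$.

Integrating \eqref{eq:d1} by parts, the coefficient of $\gamma$ is $-\partial(\tphi\nabla P+b'*\nabla P)+D(\partial b*\nabla P)$. This vanishes if \eqref{eq:period} holds. Thus
\begin{equation}\label{eq:first}
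d_1P\equiv0\qquad(P\in\cP_j).
\end{equation}

\section{Closed densities}\label{sec:densities}
\subsection{Vanishing of the obstructions}
In this subsection $n=1$.

\begin{proposition}\label{prop:vanish}
Let $A\in\cA_1$ have ghost number one, degree $m\geq0$ and exactly $q\geq2$ derivatives $\partial$. If $d_1A\equiv0$, then $A\equiv d_1R$ for some $R\in\cA_1$ of degree $m+1$ with $q-1$ derivatives $\partial$.
\end{proposition}
\begin{proof}
\emph{Descent.} Adjoin odd variables $ds,dz$. Put
\[
\mathsf d_0=d_1+ds\,\partial+dz\,\partial_z,\qquad\mathsf d=\mathsf d_0+\frac jh\tphi\,dz.
\]
Then $\mathsf d_0$ is a derivation and $\mathsf d_0^2=\mathsf d^2=0$. Both preserve the gradings
\[
\mathsf w=\#\partial-\#\gamma-\#ds,\qquad\mathsf m=\deg+\,\#\gamma.
\]
Since $\partial,D$ is a regular sequence, $A\,ds\,dz$ extends to a $\mathsf d$-cocycle $\omega$ of total degree three. It has $\mathsf w=q-2\geq0$ and $\mathsf m=m+1>0$.

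\emph{Contraction after localization.} Invert $\det M$, and put $v^i_{ab}=\mathsf d_0u^i_{ab}$. By \eqref{eq:d1u}, $v_{ab}=M\gamma_{a+1,b}+\cdots$. The omitted terms involve only $ds$, $dz$ and the $\gamma_{a'b'}$ with $(a',b')$ lexicographically smaller than $(a+1,b)$. So the localized algebra is the exterior algebra over $\mathcal B=\KK_1[u_{ab}][\det M^{-1}]$ on
\[
v_{ab}\ \ (\mathsf w=a),\qquad dz\ \ (\mathsf w=0),\qquad\theta\in\{\gamma_{0b},ds\}\ \ (\mathsf w=-1).
\]
Note that $\mathsf w\geq0$ on $\mathcal B$.

Let $\iota$ be the odd $\mathcal B$-linear derivation with $\iota v_{ab}=a\,u_{ab}$ and $\iota\theta=\iota\,dz=0$. The element $\mathsf d_0\gamma_{0b}$ has total degree two and $\mathsf w=-1$. It therefore contains no $v_{ab'}$ with $a>0$, and $\iota$ kills it. Hence $[\mathsf d,\iota]$ is the derivation which multiplies $u_{ab}$ and $v_{ab}$ by $a$ and kills the other generators. Its eigenvalue on a monomial is $\mathsf w+\#\theta$.

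The components of $\omega$ with nonzero eigenvalue are exact. The remaining component lies in the subalgebra generated over $\KK_1$ by $u_{0b}$, $v_{0b}$, $dz$ and $\det M^{-1}$. On this subalgebra, the derivation $\iota'v^i_{0b}=d_iu^i_{0b}$ satisfies $[\mathsf d,\iota']=\mathsf m$, which is nonzero on $\omega$. Thus $\omega$ is exact. Its $ds\,dz$-component gives $A\equiv d_1R$ in the localized algebra, with $R\in\mathcal B$ of the stated degrees.

\emph{Removal of poles.} For $p=\delta R/\delta u$, the expression \eqref{eq:noether} equals $\delta A/\delta\gamma$, which is a polynomial. Suppose that $p$ has a pole along an irreducible factor $g$ of $\det M$. The most singular term of \eqref{eq:noether} shows that $g$ divides $\det(\partial g\,M-g'\widetilde M)$.

By Lemma \ref{lem:wall}, $g$ involves $u'$. It does not involve $u''$ or $\partial u$. The top part of the determinant, as a polynomial in $u''$, is
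\[
\pm\Big(\sum_i\frac{\partial g}{\partial(u^i)'}\,(u^i)''\Big)^r\det N(\partial u),
\]
and $g$ divides neither factor. This contradiction shows that $p$ is polynomial. By Euler's identity, we may replace $R$ by $(m+1)^{-1}\sum_id_iu^ip_i\in\cA_1$.
\end{proof}

The next lemma passes from the formal neighbourhood of $f$ back to polynomials.

\begin{lemma}\label{lem:global}
Let $A\in\cC_1$ have ghost number one and degree $m$. If $\delta_0A\equiv0$ and $\pi A\equiv0$, then $A\equiv\delta_0R$ for some $R\in\cC_1$ of degree $m$.
\end{lemma}
\begin{proof}
The Casimir operator of $\g$ is $\delta_0$-homotopic to zero, by a homotopy commuting with $\partial$ and $D$. So we may assume that $A$ is $\mathbf G$-invariant. If $m=0$, this forces $A=0$.

Let $m>0$. By \eqref{eq:transfer}, $A\equiv\delta_0\widehat R$ with $\widehat R\in\widehat\cC_1$. Taking a component, we may assume $\widetilde{\mathsf E}\widehat R=m\widehat R$. The class of $\iota_YA$ is $\delta_0$-closed, hence $\g$-invariant. It also depends equivariantly on $Y$, so it is zero. Therefore $Y\cdot\widehat R=\iota_Y\delta_0\widehat R\equiv0$. It follows that $p=\delta\widehat R/\delta\Gamma$ is $\g$-equivariant and has $\mathsf E$-degree $m-1$.

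As a polynomial in the other variables, $p$ is a finite sum of equivariant formal maps from $(\g,f)$ to finite-dimensional $\mathbf G$-modules. Each such map is a $\CC[[u]]$-combination of the basis in (K3). Indeed, it is determined by its restriction to $S$, and the lowest order term in $u$ of that restriction has coefficients killed by $\g^f$. So we can subtract basis elements order by order.

By homogeneity, the coefficients in $\CC[[u]]$ are polynomials. Hence $R=(\Gamma|p)/m$ is a polynomial with $R\equiv\widehat R$. Comparing variational derivatives with respect to $c$ gives $A\equiv\delta_0R$ in $\cC_1$.
\end{proof}

\begin{theorem}\label{thm:exist}
For every $P\in\cP_j$, there is $\varsigma_P\in\cC_1$ of ghost number zero and weight $j+1$, with top degree component $P(\Gamma)$, such that $\delta\varsigma_P\equiv0$.
\end{theorem}
\begin{proof}
Start with $\varsigma=P(\Gamma)$. Suppose that $\delta\varsigma\equiv A_q+A_{q+1}+\cdots$, where $q\geq1$ and $A_l$ has degree $j+1-l$ and $l$ derivatives $\partial$. Since $\delta^2=0$,
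\[
\delta_0A_q\equiv0,\qquad\delta_1A_q+\delta_0A_{q+1}\equiv0.
\]
So $d_1\pi A_q\equiv0$ by \eqref{eq:transfer}.

For $q=1$, we have $\pi A_1\equiv0$ by \eqref{eq:first}. For $q\geq2$, Proposition \ref{prop:vanish} gives $\pi A_q\equiv d_1R$. Subtracting $i(R)$ from $\varsigma$ achieves $\pi A_q\equiv0$. It creates no earlier term, because $\delta_0i=0$.

Now Lemma \ref{lem:global} gives $A_q\equiv\delta_0R'$, and we may take $R'$ of weight $j+1$. Subtracting $R'$ removes $A_q$. The process ends after $q=j+1$.
\end{proof}

\subsection{Commutativity}
We now take $n=2$.

\begin{lemma}\label{lem:rigid}
Let $B\in\cC_2$ have ghost number zero, and suppose that each of its monomials contains $\partial$. If $\delta B\equiv0$, then $B\equiv0$.
\end{lemma}
\begin{proof}
By induction on the degree, it suffices to show that the top component $B_0$ is $\equiv0$. We have $\delta_0B_0\equiv0$. By \eqref{eq:transfer}, $R=\pi B_0$ satisfies $d_1R\equiv0$, and $B_0\equiv i(R)$ in $\widehat\cC_2$.

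Let $p=\delta R/\delta u(z)$. It is a polynomial in $u(z)$ and its derivatives, with coefficients in
\[
\overline\KK=\KK_2[u(w)_{ab}]/\operatorname{Im}D_w.
\]
By \eqref{eq:noether}, $M\partial p=\widetilde Mp'+Z_1p$.

Suppose that the highest derivatives of $u(z)$ in $p$ have order $m\geq1$. The terms of order $m+1$ give
\[
(s_1M-s_2\widetilde M)\sum_{a+b=m}\frac{\partial p}{\partial u^l_{ab}}\,s_1^as_2^b=0
\]
for each $l$, with indeterminates $s_1,s_2$. The determinant of the matrix is not a zero divisor, since its leading coefficient in $s_2$ is the nonzero complex polynomial $\pm\det N(\partial u)$. This is a contradiction, so $p$ contains no derivatives of $u(z)$.

Now set $\partial u(z)=0$ in the equation. Since $\det M$ is not a zero divisor either, $\partial$ kills the coefficients of $p$ in $\overline\KK$. These coefficients contain $\partial$, so they have positive degree in $u(w)$. As $D_w,\partial$ is a regular sequence there, $p=0$.

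Symmetrically, $\delta R/\delta u(w)=0$. Hence $R\equiv0$, and $B_0\equiv0$ in $\widehat\cC_2$. The operators $\partial,D_z,D_w$ preserve the polynomial degree in $\Gamma-f$ and its derivatives. So the congruence holds in $\cC_2$.
\end{proof}

\begin{theorem}\label{thm:commute}
For $P\in\cP_{j_1}$ and $P'\in\cP_{j_2}$,
\[
\varsigma_P(z)_{(0)}\varsigma_{P'}(w)=D_zA_1+D_wA_2+\partial A_3,
\]
where $A_1$ and $A_2$ are regular along $w=\pm z$ modulo the image of $\partial$.
\end{theorem}
\begin{proof}
Call the left side $B$. Since $\delta$ is a derivation, Theorem \ref{thm:exist} gives $\delta B\equiv0$. The component of $B$ without $\partial$ is the Poisson bracket of $P(\Gamma(z))$ and $P'(\Gamma(w))$. By partial fractions, each of its terms contains $[\Gamma(z),\nabla P]$ or $[\Gamma(w),\nabla P']$, so it vanishes. Lemma \ref{lem:rigid} now gives the formula, with $A_1,A_2$ of positive weight.

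To obtain regularity, expand at $w=z+\epsilon$, and work in $\cC_1(\!(\epsilon)\!)$ modulo $\partial$. The expansion of $B$ has no pole. Let $\Phi\in1+\epsilon\KK_1[[\epsilon]]$ solve $\partial_\epsilon\Phi=(j_2/h)\tphi(z+\epsilon)\Phi$. Then
\[
\Phi B=D(\Phi A_1)+\partial_\epsilon\big(\Phi(A_2-A_1)\big),
\]
where $D$ has spin $j_1+j_2$. Since $D$ is injective modulo $\partial$, the residue of $\Phi A_1$ vanishes.

We can therefore choose $Y\in\cC_1[\epsilon^{-1}]\subset\cC_2$ such that $\Phi A_1-\partial_\epsilon(\Phi Y)$ is regular. Replace $A_1$ by $A_1-D_wY$ and $A_2$ by $A_2+D_zY$. Then $A_1$ is regular, and the displayed equation shows that $A_2$ is too.

The same argument applies at $w=-z$, because $E_X(-w)=-E_{\sigma X}(w)$ and $\tphi$ is odd. Neither correction introduces a pole on the other diagonal.
\end{proof}

\section{Application: integrals of motion of the cosets}\label{sec:application}
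\subsection{Evaluation and twisted integration}
Let $\mathcal X$ be the commutative vertex algebra freely generated by even fields $\chi_Y$, linear in $Y\in\p$. Specialize
\[
\varphi(t)=\frac{2kt}{1-t^2}-\frac{2k_0}t.
\]
The residue theorem gives $\ell(E_1,E_2)=k(E_1(1)|E_2(1))+\kappa_0(E_1(0),E_2(0))$. This is where \eqref{eq:level} is used.

Commutators in $\mathfrak L$ are $O(t^{-2})$ at infinity. Hence
\[
\Gamma(E)\mapsto J_{E(1)}+I_{E(0)}+\tfrac12\chi_{\lim_{t\to\infty}tE}
\]
defines a homomorphism $\ev$ from the ghost number zero part of $\cC_n$ to rational functions with values in $V\otimes\mathcal X$. Explicitly,
\begin{equation}\label{eq:ev}
\ev\Gamma_X=\frac{2J_X}{1-z^2}+\chi_X\quad(X\in\p),\qquad\ev\Gamma_X=\frac{2zJ_X}{1-z^2}-\frac{2I_X}z\quad(X\in\kk).
\end{equation}

Put $\mathcal O=\CC[z^{\pm1},(1-z^2)^{-1}]$ and
\[
\mathsf a_j=\tfrac12\big(1+j(1-2k_0/h)\big),\qquad\mathsf b_j=1-jk/h.
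\]
Then $D=\mu_j^{-1}\partial_z\mu_j$, where $\mu_j=z^{2\mathsf a_j-1}(1-z^2)^{\mathsf b_j-1}$. We call $j$ \emph{admissible} in either of the following cases. In each case we define a functional $\langle\cdot\rangle_j$ on $\mathcal O$ which kills $D\mathcal O$.
\begin{enumerate}
\item[(a)] $k_0=h$ and $j$ is odd. We put $\langle g\rangle_j=\Res_{z=0}\mu_jg\,dz$.
\item[(b)] We are not in case (a), $k\notin\QQ$, and $\mathsf a_j\notin\ZZ_{>0}$. The functional kills odd functions and is the normalized Beta integral on even ones:
\[
\langle z^{2m}(1-z^2)^l\rangle_j=\frac{(\mathsf a_j)_m(\mathsf b_j)_l}{(\mathsf a_j+\mathsf b_j)_{m+l}}\qquad(m,l\in\ZZ).
\]
\end{enumerate}
The Pochhammer symbols in (b) are finite, and the denominator is nonzero. If some $j$ is admissible, then so is $1$, because $\mathsf a_1<1$.

\begin{theorem}\label{thm:main}
For each admissible $j$ and $P\in\cP_j$, there is a local integral of motion $O_P\in\cK$ of spin $j$ with symbol $2^{j+1}\langle(1-z^2)^{-j-1}\rangle_j\,P|_\p$. All the $O_P$ commute. If $k_0=h$ or $k\notin\QQ$, infinitely many of the symbols are nonzero.
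\end{theorem}
\begin{proof}
Put $Q_P(\chi)=\langle\ev\varsigma_P\rangle_j$. Modulo the image of $\partial$, write
\[
Q_P(\chi)=Q_P+\sum_{x_a\in\p}\chi_a\Xi_a+O(\chi^2).
\]
The symbol of $Q_P$ is the stated one, by \eqref{eq:ev}.

\emph{Gauge invariance.} Adjoin central odd fields $\eta_Y$, $Y\in\kk$, and extend $\ev$ to $\cC_1$ by $c_X\mapsto\eta_{X_\kk}$. This respects the brackets, since $[E,F]=O(t^{-2})$. Let $\varrho$ be the sum of $\big(\sum_{x_a\in\kk}\eta_a(J+I)_a\big)_{(0)}$ and the derivation $\chi_X\mapsto\sum_{x_a\in\kk}\eta_a\chi_{[x_a,X]}$. By \eqref{eq:delta} and \eqref{eq:level}, $\ev\circ\delta=\varrho\circ\ev$ on the fields $\Gamma_X$, and hence in ghost number zero.

So $\varrho\,Q_P(\chi)$ is a total derivative. By skew-symmetry, its $\chi$-independent part gives $Q_{P(0)}(J+I)_X=0$ for $X\in\kk$. Its part linear in $\chi$ gives $\Xi\in\cK_\p$.

Let $\omega$ be the Sugawara conformal vector of $V$. Then $Q_{P(0)}\omega=Q_{P(0)}L$ lies in $\cK$. By skew-symmetry it equals $j\,\partial O_P$ for some $O_P\in Q_P+\partial V$. By \eqref{eq:saturated}, $O_P\in\cK$.

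\emph{Commutativity.} Apply $\ev$ to Theorem \ref{thm:commute}. Modulo $\partial$, the functions $A_1,A_2$ have no poles on $w=\pm z$, so their coefficients lie in $\mathcal O\otimes\mathcal O$. Applying the two functionals gives
\begin{equation}\label{eq:commchi}
Q_P(\chi)_{(0)}Q_{P'}(\chi)\in\partial(V\otimes\mathcal X).
\end{equation}
Setting $\chi=0$ and using \eqref{eq:saturated}, we see that $O_P$ and $O_{P'}$ commute.

\emph{Conservation.} Take $P'=\frac12(b|b)\in\cP_1$. In weight two, every lower term is a total derivative, so we may take $\varsigma_{P'}=\frac12\sum_a:\!\Gamma_a\Gamma_a\!:$. The number $\nu=\langle(1-z^2)^{-1}\rangle_1$ is $1$ in case (a) and $(k_1-h)/k$ in case (b), so $\nu\ne0$. In both cases,
\[
\langle(1-z^2)^{-2}\rangle_1=\frac{k_1}{k+h}\,\nu,\qquad\langle z^{-2}\rangle_1=\frac k{k_0}\,\nu.
\]
Substituting \eqref{eq:ev}, we get
\[
Q_{P'}(\chi)=2\nu\Big(2k_1L+\sum_{x_a\in\p}\chi_aJ_a\Big)+O(\chi^2).
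\]
By skew-symmetry, the part of \eqref{eq:commchi} linear in $\chi$ says that $\sum_a\chi_a\big(O_{P(0)}J_a-2k_1L_{(0)}\Xi_a\big)$ is a total derivative. It contains no derivative of $\chi$, so it is zero. Thus $O_{P(0)}\Psi=2k_1L_{(0)}\Xi$.

\emph{Nonvanishing.} By Proposition \ref{prop:periods}, $P|_\p\neq0$ when $j\equiv1$ modulo a sufficiently divisible integer. Such $j$ are odd.

Suppose $k_0=h$. The coefficient of $P|_\p$ is a nonzero multiple of $\binom{js-1}{(j-1)/2}$, where $s=-(k+h)/h$. It can vanish only if $s\in\QQ\cap(0,\frac12)$ and $js\in\ZZ$. We avoid this by taking $j\equiv1$ modulo the denominator of $s$.

Suppose $k_0\neq h$ and $k\notin\QQ$. The coefficient is nonzero whenever $j$ is admissible. Put $s=1-2k_0/h<1$. Admissibility can fail only if $0<s<1$ and $js\in\ZZ$, which we avoid in the same way.
\end{proof}

Together with Example \ref{ex:B}, this proves Theorem \ref{thm:introB}.

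\subsection{Supersymmetry}
Now let $k_0=h$, and map everything to $V^k(\g)\otimes\mathcal F(\p)$ as in Example \ref{ex:S}. Here $\mathsf a_j=(1-j)/2$, so every $j$ is admissible if $k\notin\QQ$. The following theorem completes the proof of Theorem \ref{thm:introS}.

\begin{theorem}\label{thm:susy}
We have $G_{(0)}O_P\in\partial\cK$.
\end{theorem}
\begin{proof}
Set $\chi=0$, and let $\epsilon$ be an even central variable with $\epsilon^2=0$. Extend $\ev$ to $\cC_1$ by $c(F)\mapsto-\frac\epsilon2\psi_{F(0)}$. This respects the brackets, and it sends $c_X$ to $\epsilon\psi_{X_\p}/z$.

For $X\in\p$, the Jacobi identity gives $\sum_{x_a\in\p}:\!\psi_aI_{[x_a,X]}\!:\,=0$. Moreover, $\varphi/z+2h/z^2=2k/(1-z^2)$. Hence \eqref{eq:delta} gives
\[
\ev\delta\Gamma_X=\frac{2\epsilon}{1-z^2}\Big(\sum_{x_a\in\p}\psi_aJ_{[x_a,X]}+k\,\partial\psi_X\Big)\qquad(X\in\p),
\]
\[
\ev\delta\Gamma_X=\frac{2\epsilon}{z(1-z^2)}\sum_{x_a\in\p}\psi_aJ_{[x_a,X]}\qquad(X\in\kk).
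\]
Both expressions equal $\epsilon\,G_{(0)}\ev\Gamma_X$; for the second we use $G_{(0)}I_X=-G_{(0)}J_X$. So $\ev\circ\delta=\epsilon\,G_{(0)}\circ\ev$ in ghost number zero. Apply this to $\varsigma_P$, integrate, and use \eqref{eq:saturated}.
\end{proof}

\appendix
\section{Appendices}
\subsection{Proof of Proposition \ref{prop:periods}}\label{app:periods}
For $\xi=\nabla P$, equation \eqref{eq:period} says that $\xi$ is horizontal for the Knizhnik--Zamolodchikov connection of the reflection representation. This connection is flat \cite{DJO94}. Every local horizontal section has a symmetric Jacobian. It is also homogeneous of degree $j$, since $b*\xi=h\xi$. So $\cP_j$ is identified with the space of horizontal sections $\xi=\sum_lX_l\nabla u^l$ with $X_l\in\CC[u]$.

In these terms the equation is
\[
\mathsf g\,dX=\Big(\frac jhN-\big((\nabla u^i|d\nabla u^l)\big)_{il}\Big)X,
\]
and its coefficients are polynomial in $u$ \cite{Sol63}. Write $x=u^r$ and $\bar u=(u^1,\dots,u^{r-1})$. For degree reasons, its $dx$-component is
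\[
(\mathsf g_0+x\mathsf g_1)\,\partial_xX=\Omega X,
\]
where $\mathsf g_0,\mathsf g_1,\Omega$ are polynomials in $\bar u$. The line $\bar u=0$ is the image of a regular eigenline of a Coxeter element \cite{Kos59}. Hence $\mathsf g_1(0)$ is invertible.

A horizontal section near $(\bar u,x)=(0,1)$ is determined by its restriction to this line. By homogeneity, the possible restrictions are $X_l=\mathrm{const}\cdot x^{n_l}$, with arbitrary constants and $n_l=(j+1-d_l)/d_r>-1$. A polynomial solution can involve only those $l$ with $n_l\in\ZZ$.

Conversely, take such initial data and expand the solution in powers of $\bar u$. The terms with integral powers of $x$ form a solution with the same initial data. Hence $X=\sum_{m\in\ZZ}X^{(m)}x^m$, where the $X^{(m)}$ are polynomials in $\bar u$ by homogeneity, and
\[
(\Omega-m\mathsf g_1)X^{(m)}=(m+1)\,\mathsf g_0X^{(m+1)}.
\]
The determinant of $\Omega-m\mathsf g_1$ has degree $\sum_l(2d_l-2-d_r)=0$. Evaluating at $\bar u=0$, it equals $\det\mathsf g_1(0)\prod_l(n_l-m)$, which is nonzero for $m\le-1$. So $X^{(m)}=0$ for all $m<0$. This proves the dimension formula.

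Now let $j=1+md_r\equiv1\bmod6hd_r$. The case $r=1$ is clear, so let $r>1$. Choose a $\sigma$-stable $\h$ with $\mathfrak a=\h\cap\p\neq0$. The space $\cP_j$ is spanned by a polynomial $P\in u^1x^m+(\bar u)^2$. The involution $-\sigma$ of $\h$ preserves $\cP_j$ and the ideal $(\bar u)$, fixes $u^1$, and sends $x$ to $\pm x$ modulo $(\bar u)$. Since $m$ is even, it fixes $P$.

Choose a real vector $b_0\neq0$ in $\mathfrak a$ such that the roots $\Delta'$ vanishing on $b_0$ cut out the line $\CC b_0$ in $\mathfrak a$. The vector $\xi(b_0)$ is fixed by $-\sigma$ and by the reflections in $\Delta'$, so it lies in $\CC b_0$. If $P(b_0)=0$, then $\xi(b_0)=0$ by Euler's identity.

In that case let $\xi_q$, with $q\geq1$, be the lowest Taylor term of $\xi$ at $b_0$. Equation \eqref{eq:period} in the direction $b-b_0$ gives
\[
q\,\xi_q=\frac jh\sum_{\alpha\in\Delta'_+}\alpha(\xi_q)\,\alpha.
\]
A nonzero eigenvalue $h'$ of $\sum_{\Delta'_+}\alpha\otimes\alpha$ is the dual Coxeter number of a component of $\Delta'$, multiplied by $1$, $\frac12$ or $\frac13$. It satisfies $h'<h$, because the roots outside $\Delta'$ span $\h$. Then $q=jh'/h$ cannot be an integer, since $j$ is prime to $6h$. Therefore $P(b_0)\neq0$. \qed

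\subsection{Proof of Proposition \ref{prop:delta}}\label{app:delta}
Let $(\cdot)_-$ denote the sum of the polar parts at the $\pm z_p$. Define
\[
\Theta E=(\varphi E)_-+h\,\partial_tE+t^{-1}C\big(E-E(0)\big),\qquad\mathsf r=\sum_a\Big(\frac{x_a}{t_1-t_2}+\frac{\sigma x_a}{t_1+t_2}\Big)\otimes x_a.
\]
The linear part of $\delta\Gamma(E)$ is $\partial c(\Theta E)$. Its quadratic part is the normally ordered product of the tensor
\[
[\mathsf r,E(t_1)\otimes1+1\otimes E(t_2)]\in\mathfrak M\otimes\mathfrak L.
\]
Likewise, $\delta c(F)$ is given by the antisymmetrization of $[\mathsf r,1\otimes F(t_2)]$. To check these formulas, note that both tensors are regular at $t_1=\pm t_2$ and have the required parities. Then compare residues for $E=E_X(z)$ and $F=F_X(z)$.

We must show that $\delta$ respects the $\lambda$-brackets of the generators. For $[c_\lambda c]$ this is clear. For $[\Gamma_\lambda c]$, and for the terms $:\!c\Gamma\!:$ in $[\Gamma_\lambda\Gamma]$, it follows from the above formulas and the Jacobi identity.

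It remains to treat the terms linear in $c$. It suffices to take $E_1=E$ arbitrary and $E_2=E_Y(w)$, where $w$ now denotes any of the $z_p$; the other cases follow by differentiation. By the Wick formula and skew-symmetry, the coefficients of $\partial$ and $\lambda$ agree if
\begin{equation}\label{eq:anomaly}
\Theta[E,E_2]+[E_2,\Theta E]+\sum_a\big[[E,F_a(w)],E_{[x_a,Y]}(w)\big]+\sum_a\ell\big(E,E_{[x_a,Y]}(w)\big)F_a(w)=0.
\end{equation}

Put $U_1=(\varphi E-(\varphi E)_-)(w)$. The terms with $\varphi$ in the first two summands give $F_{[U_1,Y]}(w)$. Those in the last summand give $F_{[Y,U_1]}(w)$. They cancel.

For the other terms, put $U_0=E(0)$ and $\rho=2/(t^2-w^2)$. For $X\in\kk$ we have $E_X(w)=w\rho X$ and $F_X(w)=t\rho X$. For $X\in\p$ the factors $w$ and $t$ are exchanged. Using \eqref{eq:casimir}, the contributions to \eqref{eq:anomaly} are as follows.
\[
\begin{array}{l|l|l}
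&Y\in\kk&Y\in\p\\\hline
h\text{-part of }\Theta&-htw\rho^2[E,Y]&h(\rho-t^2\rho^2)[E,Y]\\
C\text{-part of }\Theta&(t\rho/w)[CU_0,Y]&\rho\big(C[E,Y]-[CE,Y]+[CU_0,Y]\big)\\
\text{third summand}&htw\rho^2[E,Y]&h(w^2\rho^2+\rho)[E,Y]+\rho\big([CE,Y]-C[E,Y]\big)\\
C\text{-part of }\ell&-(t\rho/w)[CU_0,Y]&-\rho[CU_0,Y]
\end{array}
\]
Each column sums to zero. Hence $\delta$ extends to a derivation of $\cC_n$.

The Jacobi identity gives $\delta^2c=0$ and cancels the cubic terms of $\delta^2\Gamma_X$. By quasi-associativity and \eqref{eq:zeroth}, with $W_{ab}=[[x_a,x_b],X]$, what remains is
\begin{multline*}
\sum_{a,b}\partial c_a\big(c'_{[W_{ab},x_b]}-z^{-1}c_{[\sigma W_{ab},x_b]_\p}\big)-\sum_ac_a\big((\varphi-h\partial_z)\partial c_{[x_a,X]}+z^{-1}\partial c_{C[x_a,X]}\big)\\
+(\varphi-h\partial_z)\partial\delta c_X+z^{-1}\partial\delta c_{CX}.
\end{multline*}
The terms without $z^{-1}$ cancel, since $\sum_b[W_{ab},x_b]=h[x_a,X]$.

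Put $\widetilde C=C-h$. It vanishes on $\p$ and commutes with $\ad\kk$. By \eqref{eq:casimir}, the coefficient of $z^{-1}$, viewed as a bilinear form in $(A,B)=(\partial c,c)$, equals
\[
\big(B_\p-B\,\big|\,[\widetilde CA,X]-[A,\widetilde CX]\big).
\]
The second argument lies in $\p$ and the first in $\kk$, so this is zero. Thus $\delta^2=0$. \qed

\subsection{Proof of Proposition \ref{prop:d1}}\label{app:d1}
For $\xi\in\g$, put $\hat\xi=(\Gamma_\xi)_{(-1)}$. Symmetrization sends $e^{\Gamma_\xi}$ to $e^{\hat\xi}|0\rangle$, and
\[
\delta\,e^{\hat\xi}|0\rangle=\int_0^1e^{s\hat\xi}\,(\delta\Gamma_\xi)_{(-1)}\,e^{(1-s)\hat\xi}|0\rangle\,ds.
\]
Modulo terms lowering the degree by two, the mode $(:\!c\Gamma\!:)_{(-1)}$ acts as $c_{(-1)}\Gamma_{(-1)}+c_{(-2)}\Gamma_{(0)}+\Gamma_{(-2)}c_{(0)}$. Move $c_{(-1)}$ to the left and the zero modes to the right. The term without commutators vanishes on invariant polynomials. Each of the three single commutators comes with a factor $\frac12$. Hence
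\begin{multline*}
\delta_1P=\big(\varphi\,\partial c-h\,\partial c'+z^{-1}C\partial c\,\big|\,\nabla P\big)\\
+\frac12\sum_a\Big(\partial(\Gamma_{\xi(0)}c_a)\,\Gamma_{[x_a,\xi]}+\partial c_a\,(\Gamma_{[x_a,\xi](0)}\Gamma_\xi)+(c_{a(0)}\Gamma_\xi)\,\partial\Gamma_{[x_a,\xi]}\Big),
\end{multline*}
where $\xi\otimes\xi$ is to be replaced by the Hessian of $P$.

Restrict to $\h$-valued fields $\Gamma=b$, $c=\gamma$. Take root vectors with $(e_\alpha|e_{-\alpha})=1$, and put $\mu_\alpha=(\sigma e_\alpha|e_{-\alpha})$. By invariance, the Hessian acts on $e_\alpha$ as $\alpha(\nabla P)/\alpha(b)$. By \eqref{eq:zeroth},
\[
\Gamma_{e_\alpha(0)}\Gamma_{e_{-\alpha}}=\alpha(b')-z^{-1}\mu_\alpha\alpha(b),\qquad\Gamma_{e_{-\alpha}(0)}c_{e_\alpha}=-\alpha(\gamma').
\]
So the second line of the formula for $\delta_1P$ becomes
\[
\frac12\sum_\alpha\frac{\alpha(\nabla P)}{\alpha(b)}\Big(\alpha(b)\alpha(\partial\gamma')+\alpha(\partial\gamma)\alpha(b')-\alpha(\partial b)\alpha(\gamma')-z^{-1}\mu_\alpha\alpha(b)\alpha(\partial\gamma)\Big),
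\]
where the sum is over all roots.

The first term equals $h(\nabla P|\partial\gamma')$ and cancels the term $-h\,\partial c'$. The two middle terms are the $*$-products in \eqref{eq:d1}. The last term equals
\[
-\frac1{2z}\operatorname{tr}(\sigma\,\ad\nabla P\,\ad\partial\gamma)=-z^{-1}\big(\nabla P\,\big|\,(C-h)\partial\gamma\big).
\]
It combines with $z^{-1}C\partial c$ to change $\varphi$ into $\tphi$. This proves \eqref{eq:d1}. \qed

\end{document}
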